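\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SALI}{\mathrm{SALI}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\title[Integration of variational equations]{Integrating variational equations at a cost polylogarithmic in the final time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37M25, 65P10; Secondary: 37J40, 65Y20.}
\keywords{Variational equations, SALI method, invariant tori, computational complexity, H\'enon-Heiles system.}

\begin{document}

\begin{abstract}
We present a technique for integrating the equations of motion and the variational equations of an analytic Hamiltonian system with $N$ degrees of freedom. It returns the orbit, the deviation vectors and the Smaller Alignment Index (SALI) on an interval $[0,T]$ with a guaranteed error $\eps$. For orbits on or sufficiently near an analytic Diophantine invariant $N$-torus, it needs $O(\log^N(T/\eps))$ evaluations of the vector field and its Jacobian. The tangent map method, like every scheme with bounded time steps, needs a number at least proportional to $T$. The torus and its frequencies need not be known, and neither a twist condition nor near-integrability is assumed. We prove that no deterministic technique based on such evaluations can improve on the order $\log^N T$. We also obtain guaranteed bounds on the percentage of regular orbits at polylogarithmic cost per orbit.
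\end{abstract}

\maketitle

\section{Introduction}

Chaos indicators such as the Smaller Alignment Index (SALI) \cite{S01} separate regular from chaotic motion by following deviation vectors for a long time. A survey of phase space therefore consists mainly of solving the variational equations for many initial conditions (ICs). A chaotic orbit can be abandoned once its SALI has collapsed, but a regular one has to be followed up to the final time $T$. For large $T$, the regular orbits and the sticky orbits near them determine the cost.

Gerlach and Skokos \cite{GS11} compared Runge-Kutta, Taylor and symplectic techniques for this task on the H\'enon-Heiles system. They found the symplectic \emph{tangent map (TM) method} to be the best in both accuracy and speed. More efficient integrators have been identified since \cite{DMMS19,E26}, but their cost also grows at least linearly with $T$.

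In this work we replace the linear growth by a power of $\log T$, and we determine the optimal power. The technique, which we call the \emph{Fourier tangent map (FTM) method}, also certifies its own error $\eps$. For two degrees of freedom it needs $O(\log^2(T/\eps))$ evaluations of the equations. Our results are theorems on the asymptotic cost, and we report no numerical experiments.

Section \ref{sec:2} sets up the problem. The systems and the SALI are introduced in sections \ref{sec:ham} and \ref{sec:sali}, earlier techniques are discussed in section \ref{sec:old}, and the FTM method is defined in section \ref{sec:ftm}. In section \ref{sec:ind} we establish its accuracy, speed and optimality for individual orbits, and in section \ref{sec:glob} we turn to percentages. Section \ref{sec:concl} collects our conclusions.

\section{Numerical integration of variational equations}\label{sec:2}

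\subsection{Hamiltonian system}\label{sec:ham}

Let $z=(q,p)\in\R^{2N}$ with $N\ge2$, and put $J=\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$, $f=J\nabla H$ and $A=Df$. The equations of motion and the variational equations are
\begin{equation}\label{eq:ivp}
\dot z=f(z),\quad z(0)=z_0,\qquad \dot Y=A(z)Y,\quad Y(0)=\Id .
\end{equation}
We write $|\cdot|$ for the Euclidean norm and the induced operator norms. We are given an open ball $D\subset\R^{2N}$ and numbers $0<r\le1\le M$. The real Hamiltonian $H$ is assumed to be holomorphic on the complex $r$-neighborhood $D_r$ of $D$, with
\begin{equation}\label{eq:class}
|f|,\ |Df|,\ |D^2f|\le M\qquad\text{on }D_r .
\end{equation}
The H\'enon-Heiles Hamiltonian \cite{HH64},
\[
H=\tfrac12(p_1^2+p_2^2)+\tfrac12(q_1^2+q_2^2)+q_1^2q_2-\tfrac13q_2^3 ,
\]
is an example for any $D$ and a suitable $M$.

An \emph{evaluation} gives $H$, $f$ and $A$ at one real point of $D_r$. An \emph{operation} is an arithmetic operation, a comparison, or a call of an elementary function, on real numbers. Throughout, $T\ge1$, $0<\eps<r/2$ and
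\[
\ell=\log(T/\eps).
\]

\subsection{SALI method and regular orbits}\label{sec:sali}

Fix two independent unit vectors $v_1,v_2$ and let $\hat V_j(t)=Y(t)v_j/|Y(t)v_j|$. The index of \cite{S01} is
\begin{equation}\label{eq:sali}
\SALI(t)=\min\bigl\{|\hat V_1(t)+\hat V_2(t)|,\ |\hat V_1(t)-\hat V_2(t)|\bigr\}.
\end{equation}

Let $\TT^N=(\R/2\pi\mathbb Z)^N$ and $\partial_\omega=\omega\cdot\partial_\theta$. For integer vectors we put $|k|=\max_j|k_j|$. A \emph{regular torus} is a real analytic embedding $K^\circ:\TT^N\to D$, with a frequency vector $\omega^\circ$, such that for some $\gamma,\kappa>0$
\begin{equation}\label{eq:torus}
f\circ K^\circ=\partial_{\omega^\circ}K^\circ,\qquad |k\cdot\omega^\circ|\ge\gamma|k|^{-\kappa}\quad(0\ne k\in\mathbb Z^N).
\end{equation}
These are the tori of KAM theory \cite{AKN06}, including the ones inside resonance islands.

\subsection{Existing numerical methods}\label{sec:old}

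\subsubsection{Time stepping}

The TM method \cite{SG10} advances $z$ by a symplectic map and $Y$ by the derivative of that map. The comparison in \cite{GS11} was extended to lattices in \cite{GES12}, and to many schemes of higher order in \cite{DMMS19}. Symplectic schemes tailored to cubic and quartic potentials are given in \cite{E26}. With steps of length at most $\tau$, all of these take at least $T/\tau$ steps. Taylor methods of variable order can guarantee the error. For polynomial equations, the bound on their cost in \cite{PG16} is polynomial in $\log(1/\eps)$ and in the length of the solution curve, and this length is proportional to $T$ on a torus.

\subsubsection{Computation of invariant tori}

Our method draws on a second group of techniques. The frame (\ref{eq:frame}) below, which makes the linearized equations triangular, comes from the parameterization method \cite{LGJV05}. Newton steps based on this frame and on the fast Fourier transform (FFT) were developed in \cite{HLS12}. Rigorous bounds obtained from grid values are used in \cite{FHL17}. These works compute a torus of prescribed frequency under a twist condition.

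Approximate tori can be extracted from single orbits \cite{L93,RKB25} and then refined by Newton's method \cite{BM24}. For nearly integrable systems, a Newton iteration with growing truncation and updated frequencies has been proposed as an alternative to symplectic integration \cite{FS26}.

In problem (\ref{eq:ivp}) the point $z_0$ is prescribed, the frequency is unknown, and there may be no torus through $z_0$. Our contribution is a certified solution of this problem, including $Y$, with matching upper and lower bounds on the number of evaluations. To our knowledge such bounds have not been obtained before.

\subsection{FTM method}\label{sec:ftm}

For $\varphi=\sum_k\varphi_ke^{\ii k\cdot\theta}$ let $\|\varphi\|_\sigma=\sum_k|\varphi_k|e^{\sigma|k|}$, where matrix coefficients are measured in the Frobenius norm. This norm is submultiplicative, and it bounds $|\varphi|$ on the strip $W_\sigma=\{\theta:\sum_j|\operatorname{Im}\theta_j|\le\sigma\}$.

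Let $\cP_n$ be the space of real trigonometric polynomials with modes $|k|\le n$. We denote by $\Pi_n$ the truncation to $\cP_n$, and by $\cI_n$ the interpolation in $\cP_n$ on the grid $\Gamma_n=\frac{2\pi}{2n+1}\mathbb Z^N$. Interpolation moves each mode with $|k|>n$ to one with $|k|\le n$. Hence, for $0\le\sigma\le\rho$,
\begin{equation}\label{eq:interp}
\|\varphi-\cI_n\varphi\|_\sigma\le2e^{-(\rho-\sigma)n}\|\varphi\|_\rho,\qquad
\|\cI_n\varphi\|_\sigma\le C_Nn^Ne^{\sigma n}\max_{\Gamma_n}|\varphi| .
\end{equation}
The first bound holds for $\Pi_n$ without the factor 2.

To a map $K:\TT^N\to\R^{2N}$ and a vector $\omega\in\R^N$ we associate
\begin{equation}\label{eq:frame}
E=f\circ K-\partial_\omega K,\qquad L=DK,\qquad P=\bigl(L,\ -JL(L^\top L)^{-1}\bigr).
\end{equation}
Let $S$ be the upper right $N\times N$ block of $P^{-1}\bigl((A\circ K)P-\partial_\omega P\bigr)$, and put
\begin{equation}\label{eq:R}
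\Lambda=\begin{pmatrix}0&S\\0&0\end{pmatrix},\qquad R=(A\circ K)P-\partial_\omega P-P\Lambda .
\end{equation}
By the chain rule, $P(\theta)$ and $S(\theta)$ are explicit functions of $\omega$, $K(\theta)$, $DK(\theta)$ and $D^2K(\theta)$. They are computed in this way at grid points.

\subsubsection{Newton step}

Let $K\in\cP_n$ and $m=\lceil3n/2\rceil$. For a function $\varphi$ on $\Gamma_m$ define
\[
\partial_\omega^{-1}\varphi=\sum_{0<|k|\le m}(\cI_m\varphi)_k\,\frac{e^{\ii k\cdot\theta}-1}{\ii k\cdot\omega}.
\]
We split vectors into two blocks of length $N$, and compute on $\Gamma_m$
\begin{equation}\label{eq:newton}
\begin{gathered}
g=P^{-1}E,\qquad \zeta=P(0)^{-1}\bigl(z_0-K(0)\bigr),\\
\xi_2=\zeta_2+\partial_\omega^{-1}g_2,\qquad w=g_1+S\xi_2,\qquad \xi_1=\zeta_1+\partial_\omega^{-1}w .
\end{gathered}
\end{equation}
The new pair is $K'=K+\cI_m(P\xi)\in\cP_m$ and $\omega'=\omega+(\cI_mw)_0$. The integration constants are fixed by $z_0$, and the mean of $w$ goes into the frequency. The mean of $S$ is never inverted, which is why no twist condition appears.

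\subsubsection{Acceptance test}

Let $K\in\cP_n$ and $\sigma>0$. Put $\hat P=\cI_nP$ and $\hat S=\cI_nS$, and define $\hat R$ by (\ref{eq:R}) with $\hat P,\hat S$ in place of $P,S$. We first check that
\begin{equation}\label{eq:check}
K(\Gamma_n)\subset D,\quad
\Bigl(\sigma+\frac{2N}n\Bigr)\sum_k|k||K_k|e^{\sigma|k|}\le\frac r2,\quad
\|\hat P^\top J\hat P-J\|_0\le\frac12 .
\end{equation}
We then compute
\begin{align*}
G&=2(1+\|\hat P\|_0)(1+T\|\hat S\|_0),\\
B&=M+\|\partial_\omega K\|_\sigma+(M+\|\hat S\|_\sigma)\|\hat P\|_\sigma+\|\partial_\omega\hat P\|_\sigma,\\
\eta&=|z_0-K(0)|+\|\cI_nE\|_0+\|\cI_n\hat R\|_0+2Be^{-\sigma n/2}\coth^N\!\frac{\sigma}{4N}.
\end{align*}
The pair is \emph{accepted} if (\ref{eq:check}) holds and
\begin{equation}\label{eq:accept}
80\,MG^8T^2\eta\le\eps .
\end{equation}
In that case the output is
\begin{equation}\label{eq:out}
\begin{gathered}
\tilde z(t)=K(\omega t),\qquad \tilde Y(t)=\hat P(\omega t)\,U(t)\,\hat P(0)^{-1},\\
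U(t)=\begin{pmatrix}\Id&\int_0^t\hat S(\omega s)\,ds\\0&\Id\end{pmatrix}.
\end{gathered}
\end{equation}
The integral is taken mode by mode, so (\ref{eq:out}) costs $O(n^N)$ operations for any $t$. With the FFT, a Newton step or a test costs $O(n^N)$ evaluations and $O(n^N\log n)$ operations.

\subsubsection{Starting values}

A \emph{run} is specified by a trial frequency $\nu\in\mathbb Q^N$ and positive integers $n$, $t_0$, $1/\tau$ and $1/\sigma$. It computes approximations $z_j\approx z(j\tau)$ on $[0,t_0]$ with a fixed consistent explicit Runge-Kutta scheme, and sets
\begin{equation}\label{eq:start}
\omega=\nu,\qquad K_k=\frac\tau{t_0}\sum_{0\le j\tau<t_0}z_je^{-\ii j\tau k\cdot\nu}\quad(|k|\le n).
\end{equation}
It then alternates tests and Newton steps. It is abandoned if it needs an evaluation outside $D$ or a division by zero.

We enumerate the runs once and for all by $a=1,2,\dots$. In round $\lambda=1,2,\dots$ each run with $a^2\le2^\lambda$ is started afresh, and is allowed $2^\lambda/a^2$ evaluations and $\lambda2^\lambda/a^2$ operations. The FTM method stops at the first accepted pair. The enumeration serves only to remove the need for prior information. Any other guess, for instance one from \cite{L93,RKB25}, may be tried first without affecting the guarantee.

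\section{Results}

\subsection{Individual orbits}\label{sec:ind}

\begin{theorem}\label{th:main}
Let $H$ satisfy (\ref{eq:class}).
\begin{enumerate}
\item[(a)] Whenever the FTM method stops, for any $z_0$, we have
\[
|z(t)-\tilde z(t)|\le\eps,\qquad|Y(t)-\tilde Y(t)|\le\eps\qquad(0\le t\le T),
\]
and the SALI computed from $\tilde Y(t)$ has error at most $\eps$.
\item[(b)] For every regular torus there are $c,C,\ell_0>0$, independent of $z_0$, $T$ and $\eps$, with the following property. If $\ell\ge\ell_0$ and $z_0$ lies within distance $c\,\ell^{-(\kappa+1)}$ of the torus, then the method stops after at most $C\ell^N$ evaluations and $C\ell^N\log\ell$ operations. The output at any given $t$ costs at most $C\ell^N$ further operations.
\end{enumerate}
\end{theorem}

On the torus itself, (b) holds for arbitrarily large $T$. It also covers sticky orbits. An orbit starting at a small distance $\delta$ from the torus, whether regular or chaotic, is covered as long as $\ell_0\le\ell\le(c/\delta)^{1/(\kappa+1)}$.

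The number of evaluations cannot be reduced, even on a single given orbit.

\begin{theorem}\label{th:lower}
Let $H$ satisfy (\ref{eq:class}) with a constant smaller than $M$, and let $z_0$ lie on a regular torus of $H$. There are $c,\eps_0>0$ such that the following holds for all large $T$. Suppose a deterministic algorithm accesses the Hamiltonian only through evaluations. Suppose it returns $z(T)$ with error at most $\eps_0$ for every Hamiltonian that satisfies (\ref{eq:class}) and has a regular torus through $z_0$. Then it makes at least $c\log^NT$ evaluations on $H$.
\end{theorem}

Thus the evaluation count of Theorem \ref{th:main} is optimal up to a constant factor whenever $T^{-b}\le\eps\le\eps_0$ for a fixed $b$.

\subsubsection{Accuracy}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Every point of $W_\sigma$ is within $\sigma+2N/n$ of $\Gamma_n$ in the 1-norm. By (\ref{eq:check}), $K(W_\sigma)$ therefore lies within $r/2$ of $D$. So $E$ and $\hat R$ are holomorphic and bounded by $B$ on $W_\sigma$, and their Fourier coefficients are at most $Be^{-\sigma|k|}$. Moreover,
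\[
\sum_{|k|>n}e^{-\sigma|k|}\le e^{-\sigma n/2}\sum_ke^{-\sigma\sum_j|k_j|/(2N)}=e^{-\sigma n/2}\coth^N\!\frac\sigma{4N}.
\]
Hence $|E|,|\hat R|\le\eta$ on all of $\TT^N$.

The last condition in (\ref{eq:check}) gives $|\hat P^{-1}|\le2|\hat P|$. Put $Z(t)=\hat P(\omega t)U(t)$. Then $|Z|,|Z^{-1}|,|U|\le G$ on $[0,T]$, and
\[
\dot{\tilde z}=f(\tilde z)-E,\qquad\dot Z=A(\tilde z)Z-\hat RU ,
\]
with $E$ and $\hat R$ taken at $\omega t$. Let $\beta=10MG^6T^2\eta$. By (\ref{eq:accept}), $8G^2\beta\le\eps<r/2\le1/2$.

Write $z=\tilde z+Zx$. Then $|x(0)|\le G\eta$ and
\[
\dot x=Z^{-1}\bigl[f(z)-f(\tilde z)-A(\tilde z)Zx+E+\hat RUx\bigr].
\]
As long as $|x|\le4GT\eta$, we have $|z-\tilde z|\le4G^2T\eta\le\beta$. Thus $z\in D_r$, and
\[
|\dot x|\le G\bigl(8MG^4T^2\eta^2+\eta+4G^2T\eta^2\bigr)\le G\eta(1+2\beta)\le2G\eta .
\]
This gives $|x|\le3GT\eta$. By continuity the solution exists and obeys these bounds on all of $[0,T]$.

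Next write $Y=ZX$, so that $X(0)=\hat P(0)^{-1}$ and
\[
\dot X=Z^{-1}\bigl[(A(z)-A(\tilde z))Z+\hat RU\bigr]X .
\]
The coefficient matrix has norm at most $5MG^4T\eta$, and $5MG^4T^2\eta\le\beta<1$. Gronwall's inequality gives $|X(t)-X(0)|\le10MG^5T^2\eta$. Hence $|Y-\tilde Y|\le\beta$.

Finally, $Y$ is symplectic, so $|Y^{-1}|=|Y|\le G^2+\beta\le2G^2$. Therefore $|Yv_j|\ge1/(2G^2)>\beta$. Each normalized vector has error at most $2\beta/|Yv_j|\le4G^2\beta$, and (\ref{eq:sali}) has error at most $8G^2\beta\le\eps$.
\end{proof}

\subsubsection{Speed}

Fix a regular torus. Constants may now depend on it and on $H$, $D$, $r$ and $M$, but not on $z_0$, $T$ or $\eps$. We first construct an almost invariant torus through $z_0$. It is used only in the proof.

\begin{lemma}\label{lem:model}
There are $\rho,c_0,C_0>0$ such that, for every large integer $\bar n$ and every $z_0$ within $c_0\bar n^{-(\kappa+1)}$ of the torus, there are a pair $(K_*,\omega_*)$ and a point $\theta_0\in\TT^N$ with the following properties. Here $E_*,P_*,S_*,R_*$ are defined by (\ref{eq:frame}) and (\ref{eq:R}).
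\begin{enumerate}
\item[(i)] $K_*(0)=z_0$ and $\|K_*-K^\circ(\theta_0+\cdot)\|_\rho+|\omega_*-\omega^\circ|\le C_0/\bar n$.
\item[(ii)] $P_*$ is symplectic, and $\|K_*\|_\rho,\|P_*\|_\rho,\|P_*^{-1}\|_\rho,\|S_*\|_\rho\le C_0$.
\item[(iii)] $\|E_*\|_0+\|R_*\|_0\le C_0e^{-\rho\bar n}$.
\item[(iv)] $|k\cdot\omega_*|\ge\frac\gamma2|k|^{-\kappa}$ for $0<|k|\le\bar n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pull-back of the symplectic form by $K^\circ$ is invariant under a dense linear flow, so it is constant. It is also exact, so it vanishes and the torus is Lagrangian. The Lagrangian neighborhood theorem \cite{W71}, in its analytic form, gives a symplectic chart $\Psi_0(\theta,I)$ with $\Psi_0(\theta,0)=K^\circ(\theta)$. By (\ref{eq:torus}), $H\circ\Psi_0=\omega^\circ\cdot I+O(|I|^2)$ up to a constant.

We use the Birkhoff normal form with exponentially small remainder (\cite[Theorem 1]{BF23}; see also \cite{JV97}). It provides a complex strip $W$ around $\TT^N$ and constants $c_*,C>0$ with the following property. For every small $\delta$ there is a real analytic symplectic embedding $\Psi_\delta$ of $W\times\{|I|<3\delta\}$, which moves $\theta$ by at most $C\delta$ and $I$ by at most $C\delta^2$, such that
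\[
H\circ\Psi_0\circ\Psi_\delta=h_\delta(I)+F_\delta(\theta,I),\qquad|F_\delta|\le\exp\bigl(-c_*\delta^{-1/(\kappa+1)}\bigr).
\]
In particular $h_\delta=\omega^\circ\cdot I+O(\delta^2)$ up to a constant.

Choose $\rho$ so small that $W_{4\rho}\subset W$, and that on $W_{4\rho}$ the map $K^\circ$ takes values in $D_{r/2}$ and $(DK^\circ)^\top DK^\circ$ is invertible. Put $\delta=c_1\bar n^{-(\kappa+1)}$, with $c_1$ small, and take $c_0$ small relative to $c_1$. The action coordinate of $z_0$ in the chart $\Psi_0$ is then at most $\delta$. In the variables $(\theta,I/\delta)$ the map $\Psi_\delta$ is $O(\delta)$-close to the identity. Hence $z_0=\Psi_0\circ\Psi_\delta(\theta_0,I_0)$ for a real point with $|I_0|\le2\delta$. Set
\[
K_*(\theta)=\Psi_0\circ\Psi_\delta(\theta_0+\theta,I_0),\qquad\omega_*=\nabla h_\delta(I_0).
\]

Then $K_*-K^\circ(\theta_0+\cdot)=O(\delta)$ on $W_{4\rho}$, and Cauchy's estimate gives $\omega_*-\omega^\circ=O(\delta)$. This proves (i) and the bounds in (ii). It also proves (iv) for small $c_1$, since $\delta|k|\le c_1|k|^{-\kappa}$ for $0<|k|\le\bar n$. The torus $K_*$ is Lagrangian, so $L_*^\top JL_*=0$, and (\ref{eq:frame}) gives $P_*^\top JP_*=J$.

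The defect $E_*$ is the image under $D(\Psi_0\circ\Psi_\delta)$ of the Hamiltonian vector field of $F_\delta$. For small $c_1$ it is therefore $O(e^{-\rho\bar n})$ on $W_{3\rho}$. Differentiating the definition of $E_*$ gives $(A\circ K_*)L_*-\partial_{\omega_*}L_*=DE_*$. So the left block column of
\[
P_*^{-1}\bigl((A\circ K_*)P_*-\partial_{\omega_*}P_*\bigr)
\]
is $P_*^{-1}DE_*$. This matrix is Hamiltonian because $P_*$ is symplectic. Its lower right block is thus minus the transpose of its upper left block. All blocks except $S_*$ are therefore $O(e^{-\rho\bar n})$ on $W_{2\rho}$, which proves (iii).
\end{proof}

Call a pair $(K,\omega)$ \emph{$n$-good} if
\begin{equation}\label{eq:good}
K\in\cP_n,\qquad\|K-K_*\|_0+|\omega-\omega_*|\le e^{-\rho n/2}.
\end{equation}
In the next two proofs, $X\lesssim X'$ and $X=\tilde O(X')$ both mean $|X|\le Cn^bX'$, with constants $C,b$ independent of $n$ and $\bar n$.

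\begin{lemma}\label{lem:newton}
There is $n_0$ such that, if $n\ge n_0$ and $m=\lceil3n/2\rceil\le\bar n$, the Newton step is defined for every $n$-good pair and produces an $m$-good pair.
\end{lemma}

\begin{proof}
Put $u=K_*-K$, $v=\omega_*-\omega$ and $\vartheta=e^{-2\rho m/3}$, so that $e^{-\rho n}\lesssim\vartheta$. We bound the modes $|k|\le n$ of $u$ by (\ref{eq:good}) and the remaining modes by (ii). This gives
\begin{equation}\label{eq:u}
|u|_{C^2}\lesssim e^{-\rho n/2},\qquad\|u\|_\rho\lesssim e^{\rho n/2}.
\end{equation}
By (i), for large $n_0$ the values of $(K,DK,D^2K,\omega)$ and of its starred counterpart lie close to the compact set of values of $(K^\circ,DK^\circ,D^2K^\circ,\omega^\circ)$. Near this set, $P$, $P^{-1}$ and $S$ are smooth functions of these arguments. Hence $K(\TT^N)\subset D$, and on $\TT^N$
\begin{equation}\label{eq:close}
|P-P_*|+|P^{-1}-P_*^{-1}|+|S-S_*|+|E|\lesssim e^{-\rho n/2}.
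\end{equation}
By (iv) and (\ref{eq:good}), $|k\cdot\omega|\ge\frac\gamma4|k|^{-\kappa}$ for $0<|k|\le m$ if $n_0$ is large. Together with (\ref{eq:interp}) this gives
\begin{equation}\label{eq:inv}
\|\partial_\omega^{-1}\varphi\|_0\lesssim\max_{\Gamma_m}|\varphi| .
\end{equation}

Taylor's formula, (iii) and (\ref{eq:u}) yield
\[
E=-(A\circ K_*)u+\partial_{\omega_*}u+L_*v+\tilde O(\vartheta).
\]
Substitute $u=P_*x$ and use (\ref{eq:R}) and (iii). Since $L_*$ is the left block column of $P_*$, we get
\begin{equation}\label{eq:lin}
P_*^{-1}E=\partial_{\omega_*}x-\Lambda_*x+(v,0)+\tilde O(\vartheta).
\end{equation}
By (ii) and (\ref{eq:u}), $|x|_{C^1}\lesssim e^{-\rho n/2}$ and $\|x\|_\rho\lesssim e^{\rho n/2}$. The first bound and (\ref{eq:close}) allow us to remove all stars in (\ref{eq:lin}), at the price of a further $\tilde O(\vartheta)$. The second bound shows that $y=\Pi_mx$ satisfies
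\[
|x-y|_{C^1}\lesssim e^{\rho n/2-\rho m}\le\vartheta .
\]
Recalling that $z_0-K(0)=u(0)$, we find for the quantities in (\ref{eq:newton})
\[
g_1=\partial_\omega y_1-Sy_2+v+\tilde O(\vartheta),\qquad
g_2=\partial_\omega y_2+\tilde O(\vartheta),\qquad
\zeta=y(0)+\tilde O(\vartheta).
\]

Since $y\in\cP_m$, the identity $\partial_\omega^{-1}\partial_\omega y=y-y(0)$ is exact. Using (\ref{eq:inv}), we obtain in turn
\[
\xi_2=y_2+\tilde O(\vartheta),\qquad w=\partial_\omega y_1+v+\tilde O(\vartheta),\qquad\xi_1=y_1+\tilde O(\vartheta).
\]
Thus $\omega'=\omega_*+\tilde O(\vartheta)$, and $P\xi=u+\tilde O(\vartheta)$ on $\Gamma_m$. Finally,
\[
K'-K_*=\cI_m(P\xi-u)+(\cI_mK_*-K_*),
\]
so (\ref{eq:interp}) gives $\|K'-K_*\|_0\lesssim\vartheta$. The lemma follows because $Cn^be^{-2\rho m/3}\le e^{-\rho m/2}$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:test}
There is $\sigma$, with $1/\sigma$ a positive integer, such that for large $\ell$ every $n$-good pair with $40\ell/\sigma\le n\le\bar n$ is accepted.
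\end{lemma}

\begin{proof}
The bounds (\ref{eq:u}) and (\ref{eq:close}) require only $n_0\le n\le\bar n$. By (\ref{eq:interp}), (\ref{eq:good}), (\ref{eq:close}) and (ii),
\[
\|K-K_*\|_{\rho/4}+\|\hat P-P_*\|_{\rho/4}+\|\hat S-S_*\|_{\rho/4}\lesssim e^{-\rho n/4}.
\]
For $\sigma\le\rho/8$, the sum in (\ref{eq:check}) and the numbers $B$ and $G/T$ are therefore bounded by a constant. Since $P_*$ is symplectic, (\ref{eq:check}) holds for a small fixed $\sigma$ and all large $n$. By (iii), $E$ and $\hat R$ are $\tilde O(e^{-\rho n/4})$ on $\TT^N$, so $\eta\lesssim e^{-\sigma n/2}$. For large $n$, the left side of (\ref{eq:accept}) is thus at most
\[
T^{10}e^{-\sigma n/4}\le T^{10}e^{-10\ell}=\eps^{10}\le\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Take $\sigma$ from Lemma \ref{lem:test} and $\bar n=\lceil80\ell/\sigma\rceil$. Lemma \ref{lem:model} applies if $c$ is small and $\ell_0$ is large.

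We claim that one fixed run starts from a good pair. Fix $n\ge n_0$ with $C_0e^{-\rho n}\le\frac12e^{-\rho n/2}$. By (ii) it suffices to achieve
\[
\|K-\Pi_nK_*\|_0+|\nu-\omega_*|\le\tfrac12e^{-\rho n/2},
\]
which is a fixed tolerance on finitely many numbers. As $t_0\to\infty$, the averages
\[
\frac1{t_0}\int_0^{t_0}K^\circ(\theta_0+\omega^\circ t)\,e^{-\ii tk\cdot\omega^\circ}dt
\]
converge to the Fourier coefficients of $K^\circ(\theta_0+\cdot)$, uniformly in $\theta_0$. Fix a large $t_0$. The sums (\ref{eq:start}) converge to these averages, again uniformly in $\theta_0$, as $\nu\to\omega^\circ$, $\tau\to0$ and $|z_0-K^\circ(\theta_0)|\to0$. Fix suitable $\nu$ and $\tau$. By (i), the tolerance is met once $\ell_0$ is large. The index $a$ of this run does not depend on $z_0$, $T$ or $\eps$.

By Lemma \ref{lem:newton} the run produces good pairs as long as their degrees do not exceed $\bar n$. One of these degrees lies between $40\ell/\sigma$ and $\bar n$, and that pair is accepted by Lemma \ref{lem:test}. The degrees grow geometrically, so the run needs $O(\ell^N)$ evaluations and $O(\ell^N\log\ell)$ operations.

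The method therefore stops no later than in a round with $2^\lambda=O(a^2\ell^N)$. All rounds up to this one together cost $O(2^\lambda)$ evaluations and $O(\lambda2^\lambda)$ operations. Whichever run is accepted, its last grid has at most $2^\lambda$ points, which bounds the cost of (\ref{eq:out}).
\end{proof}

The proof of Lemma \ref{lem:newton} is unaffected by additional errors $\tilde O(\vartheta)$ in the grid values and Fourier coefficients. The Newton steps therefore require only $O(\ell)$ digits.

\subsubsection{Optimality}

We follow the adversary principle of information-based complexity \cite{TWW88}. The perturbation that we hide from the algorithm changes only the speed at which the orbit is traversed.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Choose $t_1>0$ with $t_1\omega^\circ\notin2\pi\mathbb Z^N$. As $K^\circ$ is an embedding, there is $\eps_0>0$ with $|z(t+t_1)-z(t)|\ge3\eps_0$ for all $t$. As $DK^\circ$ has rank $N$, we can select $N$ of the coordinates of $z$, denoted by $x$, such that a piece of the torus is a graph over a closed cube $\Omega$ in $x$-space. Fix a complex polydisc containing the $x$-projection of $D_{2r}$.

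Suppose the algorithm makes $n$ evaluations on $H$, and let $d=\lfloor n^{1/N}\rfloor$. The real polynomials in $x$ of degree at most $d$ in each variable form a space of dimension $(d+1)^N>n$. So one of them, $Q\neq0$, vanishes at all evaluation points. Normalize it by $\max|Q|=1$ on the polydisc, and put
\[
H_\alpha=H+\alpha\,\bigl(H-H(z_0)\bigr)\,Q^4 .
\]
By Cauchy's estimates there is $\alpha_0\in(0,1]$, independent of $Q$, such that $H_\alpha$ satisfies (\ref{eq:class}) for $0\le\alpha\le\alpha_0$. The difference $H_\alpha-H$ vanishes to fourth order at the evaluation points. The algorithm therefore makes the same evaluations and gives the same answer for every $H_\alpha$.

On the level $H=H(z_0)$, the vector field of $H_\alpha$ is $(1+\alpha Q^4)f$. The torus remains invariant, and the motion on it is $\dot\theta=(1+\alpha\varphi)\omega^\circ$, where $\varphi=Q^4\circ K^\circ$ takes values in $[0,1]$.

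The torus also remains regular. Let $\chi=1/(1+\alpha\varphi)$, denote means over $\TT^N$ by $\langle\cdot\rangle$, and let $\psi$ be an analytic solution of $\partial_{\omega^\circ}\psi=\chi/\langle\chi\rangle-1$. The map $\theta\mapsto\theta+\psi(\theta)\omega^\circ$ has degree one and Jacobian $\chi/\langle\chi\rangle>0$, so it is a diffeomorphism. It conjugates the motion to the linear flow with frequency $\omega^\circ/\langle\chi\rangle$. The algorithm must therefore be correct for every $H_\alpha$.

Expand $Q$ in the products of Legendre polynomials that are orthonormal on $\Omega$. Each product is bounded by $e^{C(d+1)}$ on the polydisc, so
\[
1\le(d+1)^{N/2}e^{C(d+1)}\|Q\|_{L^2(\Omega)} .
\]
Since $\langle\varphi\rangle$ is at least a constant times $\int_\Omega Q^4$, it follows that $\langle\varphi\rangle\ge e^{-C'(d+1)}$. Also, $|\varphi|\le1$ on a complex strip that does not depend on $Q$. Integrating its Fourier series along the orbit and using (\ref{eq:torus}), we obtain
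\begin{equation}\label{eq:erg}
\int_0^TQ^4(z(s))\,ds\ge Te^{-C'(d+1)}-C'' .
\end{equation}

The orbit of $H_\alpha$ reaches the point $z(T+t_1)$ at time $T+t_1-\Delta(\alpha)$, where
\[
\Delta(\alpha)=\int_0^{T+t_1}\frac{\alpha Q^4(z(s))}{1+\alpha Q^4(z(s))}\,ds .
\]
Suppose $n<c\log^NT$ with $c=(2C')^{-N}$. Then the right side of (\ref{eq:erg}) is at least $e^{-C'}\sqrt T-C''$, so $\Delta(\alpha_0)>t_1$ for large $T$. Since $\Delta(0)=0$, some $\alpha$ has $\Delta(\alpha)=t_1$. At time $T$ the orbits of $H$ and of this $H_\alpha$ are at $z(T)$ and $z(T+t_1)$. No single answer is within $\eps_0$ of both, a contradiction.
\end{proof}

\subsection{Global results}\label{sec:glob}

Consider ICs whose orbits stay in $D$, distributed according to a probability measure $\mu$. Examples are the normalized area on the bounded part of the H\'enon-Heiles surface of section at $H=0.125$, or a grid on it.

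In \cite{GS11} orbits are classified by comparing $\SALI(T)$ with the thresholds $10^{-4}$ and $10^{-8}$. So that an orbit may be dropped once its SALI has collapsed, we apply the thresholds to
\[
\SALI_{\min}(T)=\min\{\SALI(2^j):\ j=0,1,\dots,\ 2^j\le T\}
\]
instead. Let $\mathcal K$ be the set of ICs on regular tori, $\mathcal C$ the set of ICs with $\SALI(t)\to0$, and $\mathcal N$ the set of all remaining ICs.

\begin{theorem}\label{th:global}
Fix $\eps$ and a threshold $s$.
\begin{enumerate}
\item[(a)] There is a procedure which computes $\SALI_{\min}(T)$ with error at most $\eps$ for every IC. As $T\to\infty$, it uses $O(\log^{N+1}T)$ evaluations and operations for each IC in $\mathcal K$, and $O(1)$ for each IC in $\mathcal C$.
\item[(b)] Allow it $b(T)$ evaluations and operations per IC, where $b(T)/\log^{N+1}T\to\infty$. Its answers then give bounds $p_-\le\mu\{\SALI_{\min}(T)\ge s\}\le p_+$, valid for every $T$, with
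\[
p_+-p_-\le\mu(\mathcal N)+\mu\{|\SALI_{\min}(T)-s|\le2\eps\}+o(1)\qquad(T\to\infty).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We interleave two computations and use the one that ends first. The first is the FTM method, followed by the computation of (\ref{eq:out}) at the $O(\log T)$ times $2^j$. By Theorem \ref{th:main} its answer is always correct, and it has the stated cost on $\mathcal K$.

The second computes $\SALI(1),\SALI(2),\SALI(4),\dots$ by time stepping, each with error at most $\eps/4$. A sufficient step size for each value follows from (\ref{eq:class}) and Gronwall's inequality, and does not depend on $T$. If a computed value is below $\eps/2$, then $\SALI_{\min}(T)<\eps$ and we return 0. Otherwise we stop before $2^j$ exceeds $T$ and return the smallest value. For an IC in $\mathcal C$, a value below $\eps/2$ appears at an index independent of $T$.

(b) Let $p_-$ be the measure of the ICs that receive an answer at least $s+\eps$. Let $1-p_+$ be the measure of those that receive an answer below $s-\eps$. The two bounds follow from (a). Every other IC either satisfies $|\SALI_{\min}(T)-s|\le2\eps$ or exhausts its budget. By (a), each IC in $\mathcal K\cup\mathcal C$ stays within the budget for all large $T$. Dominated convergence completes the proof.
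\end{proof}

For small analytic perturbations of nondegenerate integrable systems, $\mathcal K$ alone fills all but a small fraction of the phase space volume \cite{AKN06}. We make no claim about the size of $\mathcal N$ for the H\'enon-Heiles system at $H=0.125$, where about 40\% of the ICs appear regular numerically \cite{GS11}.

The fast surface of section method of \cite{AMS05,GS11} saves work by assigning the SALI of one orbit to all the ICs it visits. The FTM method offers a rigorous counterpart. Apart from $|z_0-K(0)|\le\eta$, the proof of Theorem \ref{th:main}(a) uses only bounds that are uniform in $\theta$. After a shift of the angles in (\ref{eq:out}), one accepted pair thus gives the SALI of every IC $K(\theta_0)$ with error at most $\eps$, without further evaluations.

\section{Summary and conclusions}\label{sec:concl}

We studied how the work needed to integrate the variational equations depends on the final time. The TM method and its successors need at least of order $T$ steps. On and near regular tori, the FTM method computes the orbit, all deviation vectors and the SALI from $O(\log^N(T/\eps))$ evaluations, with a guaranteed error $\eps$. Its operation count exceeds this only by a factor $\log\log(T/\eps)$. At fixed small accuracy, the order $\log^NT$ is optimal on every such torus among deterministic methods that access the Hamiltonian through evaluations. Combined with early stopping for chaotic orbits, the method gives guaranteed bounds on the percentage of regular orbits at polylogarithmic cost per orbit.

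These results are asymptotic. The constants depend on the torus and may be large, and the test (\ref{eq:accept}), whose exponents we have not optimized, calls for multiple precision. We have not determined the final time at which the FTM method overtakes the TM method in CPU time. The cost bound does not cover tori of dimension less than $N$, and its dependence on $N$ makes the method suitable mainly for few degrees of freedom.

\end{document}
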